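\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}

\title[Real critical points for mixtures of independence models]{Real critical points and local maxima for mixtures of independence models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum likelihood degree (ML degree) of the mixture of two independence models counts the complex critical points of the likelihood function on $m\times n$ matrices of rank two. Rodriguez and Wang determined this number using Euler characteristics. We prove that their count is attained over the real numbers: for all $m$ and $n$, there are general tables of positive integers for which every critical point is real. The construction matches a formula for the ML degree with only positive terms, which answers a question of Rodriguez and Wang. The analogous statement inside the probability simplex is false. For $3\times n$ tables, where the ML degree is $2^{n+1}-6$, we show that general data have at most $4n-6$ positive critical points and at most $2n-3$ local maxima, and that both bounds are attained.
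\end{abstract}

\maketitle

\section{Introduction}

The likelihood function of a model with a hidden variable can have many local maxima. An algebraic way to find them all is to solve the likelihood equations over the complex numbers and then discard the solutions that are not probability distributions. For general data the number of complex solutions is an invariant of the model, its maximum likelihood degree \cite{HKS}. It bounds the number of real solutions, the number of positive solutions, and the number of local maxima.

For linear models, all solutions are real whenever the data are positive \cite{Var}. For nonlinear models the real counts depend on the data, and they have been investigated by computation in small cases \cite{HKS,HRS,TXZ}. Here we study them for mixtures of two independence models, whose ML degrees were found by Rodriguez and Wang \cite{RW}.

\subsection{Statistical preliminaries}
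Let $\cM_{mn}$ be the set of mixtures of two product distributions on $\{1,\dots,m\}\times\{1,\dots,n\}$. Equivalently \cite{CR}, it consists of the nonnegative $m\times n$ matrices $P=[p_{ij}]$ of rank at most two whose entries sum to one. A data matrix $u=[u_{ij}]$ has likelihood function
\[
\ell_u(P)=\prod_{i,j}p_{ij}^{u_{ij}}.
\]
We write $u_{i+}$, $u_{+j}$ and $u_{++}$ for the row sums, column sums and total sum of $u$. A property holds for \emph{general} $u$ if it holds outside a proper algebraic subset.

\begin{defn}
A \emph{critical point} of $\ell_u$ is a critical point of its logarithm on the manifold of complex rank two matrices with nonzero entries summing to one. It is \emph{real}, or \emph{positive}, if all its entries are. The number of critical points for general $u$ is denoted $\mu(m,n)$.
\end{defn}

For $m,n\geq2$, the number $\mu(m,n)$ is the ML degree of $\cM_{mn}$, and $\mu(m,2)=\mu(2,n)=1$. We also have $\mu(m,1)=\mu(1,n)=0$. The main theorem of \cite{RW} states that $\mu(3,n)=2^{n+1}-6$ for $n\geq 3$, as conjectured in \cite{HRS}. The same paper gives a procedure that expresses $\mu(m,n)$ as an alternating sum for each fixed $m$.

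The first main result, Theorem \ref{real}, turns each of these complex counts into a real one.
\begin{quote}
\emph{For all $m,n\geq2$, there are general matrices $u$ of positive integers for which all $\mu(m,n)$ critical points are real.}
\end{quote}
The critical points are built one column at a time. They come in three families, whose sizes are the three terms of a recursion for $\mu(m,n)$ [Theorem \ref{rec}]. This answers the last question of \cite[Section 5]{RW}, which asks for a positive formula and suggests finding it by sending data to zero.

It is natural to ask next whether all critical points can be positive. The second main result, Theorem \ref{three}, shows that they cannot, and gives the optimal bounds in the setting of the main theorem of \cite{RW}. For general positive $3\times n$ data with $n\geq3$, the largest possible counts are as follows:
\[
\begin{array}{c|c|c|c}
\text{complex critical points}&\text{real critical points}&\text{positive critical points}&\text{local maxima}\\ \hline
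2^{n+1}-6&2^{n+1}-6&4n-6&2n-3
\end{array}
\]
For fixed $m\geq4$ we do not find the optimal bound on local maxima, but we show that it grows at least as fast as $n^{m-2}$ [Proposition \ref{many}].

\subsection{Relation to earlier work}
Degenerating a likelihood problem by sending data to zero was studied by Gross and Rodriguez \cite{GR}. In physics such degenerations are called soft limits \cite{CHY}. The solutions that run to the boundary in a soft limit were analyzed, for other varieties, in \cite{CUZ,ABF}.

The change of variables in Section \ref{config} is not new. A version of it was used for the 100 Swiss Francs problem \cite{ZJG}, and the link with scattering equations of complete bipartite graphs appears in \cite[Section 6]{BBFSZ}.

For $3\times n$ tables we reduce the problem to counting the zeros of a sum of square roots of quadratics. Linear bounds for such problems were recently proved by Binyamini, Kiro, Logunov, Novikov and Zakharov \cite{BKLNZ}, by Duan \cite{Duan} and by Oliveira \cite{Oli}. We use the nodal domain idea of \cite{BKLNZ} for this step.

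\section{Rank one matrices and point configurations}\label{config}

This section gives two other descriptions of the critical points.

\subsection{Removing the margins}
Let $\cZ_{mn}$ be the manifold of complex rank one matrices $Z=[z_{ij}]=[\xi_i\eta_j]$ with no entry equal to $-1$. Put $\Phi_u(Z)=\sum u_{ij}\log(1+z_{ij})$. At real points we take logarithms of absolute values. The critical points of $\Phi_u$ on $\cZ_{mn}$ are the solutions of
\begin{equation}\label{eqs}
\sum_i\frac{u_{ij}\xi_i}{1+\xi_i\eta_j}=0\quad(1\le j\le n),\qquad
\sum_j\frac{u_{ij}\eta_j}{1+\xi_i\eta_j}=0\quad(1\le i\le m).
\end{equation}
Assume that $u_{++}$ and all row and column sums are nonzero. Set $\alpha_i=u_{i+}/u_{++}$ and $\beta_j=u_{+j}/u_{++}$.

\begin{lemma}\label{margins}
The formula $p_{ij}=\alpha_i\beta_j(1+z_{ij})$ gives a bijection between the critical points of $\Phi_u$ and those of $\ell_u$. At these points, $\sum\alpha_i\xi_i=\sum\beta_j\eta_j=0$.
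\end{lemma}

\begin{proof}
A matrix $P$ is critical if and only if $W=[u_{ij}/p_{ij}-u_{++}]$ is normal at $P$ to the cone of rank two matrices, that is, $W^TP=0$ and $WP^T=0$. The diagonal entries of these equations say that $P$ has row sums $\alpha$ and column sums $\beta$.

Let $P$ be any rank two matrix with these margins. Then $P-\alpha\beta^T$ kills both $\ker P$ and the all-ones vector, so it has rank one. Hence
\begin{equation}\label{form}
p_{ij}=\alpha_i\beta_j(1+\xi_i\eta_j),\qquad \sum\alpha_i\xi_i=\sum\beta_j\eta_j=0,\qquad \xi,\eta\neq0 .
\end{equation}
Conversely, \eqref{form} defines a rank two matrix with margins $\alpha,\beta$. Its column space is spanned by $\alpha$ and $\alpha'=(\alpha_i\xi_i)_i$, and
\[
(W^T\alpha')_j=\frac1{\beta_j}\sum_i\frac{u_{ij}\xi_i}{1+z_{ij}},\qquad (W^T\alpha)_j=-\eta_j(W^T\alpha')_j .
\]
The same holds for rows. So a matrix of the form \eqref{form} is critical exactly when \eqref{eqs} holds.

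It remains to see that \eqref{eqs} implies the linear conditions in \eqref{form}. The second group of equations gives $\sum_ju_{ij}/(1+z_{ij})=u_{i+}$. Multiply by $\xi_i$, sum over $i$, and use the first group to get $\sum u_{i+}\xi_i=0$. The condition on $\eta$ follows by symmetry.
\end{proof}

\begin{lemma}\label{general}
For general $u$, every critical point of $\Phi_u$ is nondegenerate and has $\xi_1,\dots,\xi_m$ distinct and nonzero.
\end{lemma}

\begin{proof}
The point $Z$ is critical when $[u_{ij}/(1+z_{ij})]$ is normal to $\cZ_{mn}$ at $Z$. Such pairs $(Z,u)$ form a vector bundle over $\cZ_{mn}$, whose total space is smooth and irreducible of dimension $mn$. By generic smoothness, the projection to $u$ is unramified over general $u$. The general fiber also misses any given proper closed subset.
\end{proof}

\subsection{Points on the projective line}
A \emph{configuration} is a list of points $x_0,\dots,x_m$ and $y_0,\dots,y_n$ in $\pp^1$ such that $x_i\neq y_j$ for all $i,j$, the $x_i$ are not all equal, and the $y_j$ are not all equal. The cross ratios
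\[
1+z_{ij}=\frac{(x_i-y_j)(x_0-y_0)}{(x_i-y_0)(x_0-y_j)}
\]
identify configurations modulo $PGL_2$ with $\cZ_{mn}$. Indeed, taking $x_0=\infty$ and $y_0=0$ gives $\xi_i=1/x_i$ and $\eta_j=-y_j$. Fixing any three distinct points of a configuration yields a chart of $\cZ_{mn}$. The last condition in Lemma \ref{general} says that $x_0,\dots,x_m$ are distinct.

Border $u$ by a row and a column with index $0$, so that all row and column sums vanish. The resulting matrix $s$ has entries
\[
s_{ij}=u_{ij},\qquad s_{i0}=-u_{i+},\qquad s_{0j}=-u_{+j},\qquad s_{00}=u_{++}\qquad(i,j\geq1).
\]
For a real configuration of finite points,
\begin{equation}\label{potential}
\Phi_u=\sum_{i=0}^m\sum_{j=0}^n s_{ij}\log|x_i-y_j|.
\end{equation}

Let $\pi$ be a partition of $\{0,\dots,m\}$ with at least three blocks. Add the rows of $s$ within each block, and give the block containing $0$ the index $0$. The result is the bordering of a smaller matrix, denoted $u^\pi$. In terms of $u$, the rows in the block of $0$ are deleted and the rows in each other block are added. Thus $u\mapsto u^\pi$ is a linear surjection that preserves positivity.

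If $S$ is the only block with more than one element, we write $u^S$. This matrix has $m+1-|S|$ rows. By \eqref{potential}, $\Phi_{u^S}$ is the restriction of $\Phi_u$ to the locus where the points $x_i$ with $i\in S$ coincide.

\section{A recursion with positive terms}

We first derive the recursion from the results of \cite{RW}. Its geometric meaning is explained in the next section.

\subsection{Calculating the coefficients}
For $k\geq1$, consider the complex $m\times2$ matrices $[b_{ij}]$ with nonzero entries and both column sums equal to one, for which the ratios $t_i=b_{i1}/b_{i2}$ take exactly $k+1$ values other than $1$. Let $\lambda_k(m)$ be the Euler characteristic of this set. Put
\[
e(m,n)=(-1)^{m+n}(\min\{m,n\}-1).
\]

\begin{thm}[{\cite[Corollary 3.3 and Theorem 3.4]{RW}}]\label{RWthm}
For $m\geq3$ and $n\geq2$,
\begin{equation}\label{RWeq}
\mu(m,n)+e(m,n)=\sum_{k\geq1}\lambda_k(m)\,\frac{k^{n-1}-(-1)^{n-1}}{k+1}.
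\end{equation}
\end{thm}

The next lemma extends the calculation of $\lambda_{m-1}(m)$ in \cite[Proposition 4.4]{RW}. Braces denote Stirling numbers of the second kind.

\begin{lemma}\label{lambda}
We have $\lambda_k(m)=(-1)^{m+k+1}\,k\,(k+1)!\,\stir{m+1}{k+2}$.
\end{lemma}

\begin{proof}
Set $t_0=1$. The values of $t_0,\dots,t_m$ divide $\{0,\dots,m\}$ into $k+2$ blocks. For each such partition, $t$ ranges over the space of $k+1$ distinct labeled points of $\cc\setminus\{0,1\}$. This space has Euler characteristic $(-1)^{k+1}(k+1)!$. The fiber over $t$ is
\[
B=\Big\{b\in(\cc^*)^m:\ \sum b_i=\sum t_ib_i=1\Big\},
\]
so it suffices to prove $\chi(B)=(-1)^mk$.

For $c\in\cc$, let $E_c\subset(\cc^*)^m$ be given by $\sum(t_i-c)b_i=1-c$. Let $E_\infty$ be given by $\sum b_i=1$. The sets $E_c\setminus B$, for $c\in\pp^1$, partition $(\cc^*)^m\setminus B$. If $c$ is one of the $k+2$ values $t_i$, then $E_c$ has a free $\cc^*$ action and $\chi(E_c)=0$. Otherwise $E_c$ is the complement of $m$ hyperplanes in general position in $\cc^{m-1}$, and $\chi(E_c)=(-1)^{m-1}$. Therefore
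\[
-\chi(B)=(-1)^{m-1}\big(2-(k+2)\big)-2\chi(B),
\]
which gives the claim.
\end{proof}

In particular $\lambda_1(2)=2$, so \eqref{RWeq} holds for $m=2$ as well. For $m=1$ or $n=1$, both of its sides are zero.

\subsection{The recursion}
Define $\kappa(m,n)=\binom{m-1}{n-1}$ if $n<m$, and $\kappa(m,n)=0$ if $n\geq m$.

\begin{thm}\label{rec}
For $m\geq2$ and $n\geq1$,
\begin{equation}\label{receq}
\mu(m,n+1)=(m-1)\,\mu(m,n)+\sum_{l=2}^{m-1}\binom{m+1}{l}\mu(l,n)+\kappa(m,n).
\end{equation}
\end{thm}

\begin{proof}
For a function $f$ of two positive integers, put
\[
Df=f(m,n+1)-(m-1)f(m,n)-\sum_{l=1}^{m-1}\binom{m+1}{l}f(l,n).
\]
We must show $D\mu=\kappa(m,n)$.

Binomial inversion of $\stir{a+1}{b}=\sum_l\binom al\stir l{b-1}$ gives
\[
\sum_{l=0}^a(-1)^{a-l}\binom al\stir{l+1}b=\stir a{b-1}.
\]
Take $a=m+1$ and $b=k+2$. The terms $l=a$ and $l=a-1$ add up to $\stir a{b-1}+(b-a)\stir ab$. By Lemma \ref{lambda}, it follows that
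\[
(m-1)\lambda_k(m)+\sum_{l=1}^{m-1}\binom{m+1}l\lambda_k(l)=k\,\lambda_k(m).
\]
Let $a_k(n)$ be the fraction in \eqref{RWeq}. Then $a_k(n+1)-ka_k(n)=(-1)^{n-1}$ and $a_k(2)=1$. Using $\mu(m,2)=1$, we get
\begin{equation}\label{Dg}
D(\mu+e)=(-1)^{n-1}\sum_k\lambda_k(m)=(-1)^{n-1}\big(1+(-1)^m\big).
\end{equation}

Next, write $\min\{l,n\}=n-\max\{n-l,0\}$ and take the coefficient of $z^{n-1}$ in $(1-z)^{m+1}(1-z)^{-2}$. This shows
\[
\sum_{l=0}^{m+1}(-1)^{l+n}\binom{m+1}l\big(\min\{l,n\}-1\big)=\binom{m-1}{n-1}.
\]
Separating the terms $l=0,m,m+1$ gives
\[
De=(-1)^{n-1}-\binom{m-1}{n-1}+(-1)^{m+n}\big(2\min\{m,n\}-\min\{m,n+1\}-\min\{m+1,n\}\big).
\]
The last bracket is $-1$ if $m\ne n$ and $0$ if $m=n$. In all cases, $De=(-1)^{n-1}(1+(-1)^m)-\kappa(m,n)$. Subtracting this from \eqref{Dg} finishes the proof.
\end{proof}

Put $w(l,l)=l-1$, and $w(l,l')=\binom{l+1}{l'}$ for $l'<l$. Iterating \eqref{receq} gives the positive formula
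\[
\mu(m,n)=\sum_{d=0}^{n-2}\ \sum_{m=l_0\geq l_1\geq\dots\geq l_d\geq2}w(l_0,l_1)\cdots w(l_{d-1},l_d)\,\kappa(l_d,n-1-d).
\]

\begin{example}
The ML degrees of the square formats listed in \cite{HRS} decompose as
\begin{align*}
\mu(3,3)&=2\cdot1+6\cdot1+2=10,\\
\mu(4,4)&=3\cdot26+(10\cdot1+10\cdot10)+3=191,\\
\mu(5,5)&=4\cdot843+(15\cdot1+20\cdot26+15\cdot191)+4=6776.
\end{align*}
\end{example}

\section{Real critical points for rank $2$ matrices}

Call a positive $m\times n$ matrix $u$ \emph{full} if $\Phi_u$ has at least $\mu(m,n)$ nondegenerate real critical points. By the implicit function theorem, this is an open condition.

\subsection{Adding a small column}

\begin{prop}\label{soft}
Let $m\geq2$ and $n\geq 1$, and let $[u\,|\,v]$ be a general positive $m\times(n+1)$ matrix with last column $v$. Suppose that $u$ is full, and that $u^S$ is full for every $S\subset\{0,\dots,m\}$ with $2\leq|S|\leq m-1$. Then $[u\,|\,\epsilon v]$ is full for all sufficiently small $\epsilon>0$.
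\end{prop}

\begin{proof}
Write $\Phi=\Phi_{[u|\epsilon v]}$. We construct one family of critical points for each term of \eqref{receq}. In each case we rescale variables and equations so that the critical equations are real analytic at $\epsilon=0$. We then exhibit real solutions at $\epsilon=0$ with invertible Jacobian. These continue to nondegenerate real critical points for small $\epsilon>0$.

\smallskip
\emph{First family.} Let $Z'$ denote the first $n$ columns of $Z$. Use the chart $\xi_1=1$ and put $\theta=\eta_{n+1}$. Then
\[
\Phi=\Phi_u(Z')+\epsilon\sum_i v_i\log|1+\xi_i\theta|.
\]
Divide the equation $\partial\Phi/\partial\theta=0$ by $\epsilon$. At $\epsilon=0$ the system is
\[
d\Phi_u(Z')=0,\qquad \sum_{i=1}^m\frac{v_i}{\theta+1/\xi_i}=0 .
\]
The first equation has $\mu(m,n)$ nondegenerate real solutions. At each of them the $\xi_i$ are distinct and nonzero, by Lemma \ref{general}. Since all $v_i>0$, the second equation has a simple root between any two consecutive poles. The Jacobian is block triangular with invertible diagonal blocks. We obtain $(m-1)\mu(m,n)$ critical points.

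\smallskip
\emph{Second family.} Fix $S$ with $2\leq|S|\leq m-1$, and fix a real critical configuration of $\Phi_{u^S}$. Choose a real coordinate on $\pp^1$ in which all its points are finite and the point indexed by $S$ is $0$. The other points are then nonzero, by Lemma \ref{general}. For $i\in S$ put
\[
\gamma_i=\sum_{j=0}^n\frac{s_{ij}}{y_j},
\]
where $s$ is the bordering of $u$. This is $-\partial\Phi_u/\partial x_i$, so its vanishing does not depend on the coordinate.

We claim that $\gamma_i\ne0$ because $u$ is general. Keep a general $u^S$ fixed, together with its finitely many complex critical configurations, and let $u$ vary. Since $|S|\geq2$, row $i$ of $s$ can be any vector with sum zero. Since the $y_j$ are not all equal, $\gamma_i$ is a nonzero linear form on such vectors. So the constructible set of $u$ for which some $\gamma_i$ vanishes meets the general fiber of $u\mapsto u^S$ in finitely many hyperplanes. This proves the claim.

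Pick $h\in\{0,\dots,m\}\setminus S$. Use the chart of $\cZ_{m,n+1}$ in which $y_{n+1}=0$ and the points $x_h,y_0$ are fixed at their present values. The coordinates are the $x_i$ with $i\in S$, and a vector $q$ listing the remaining points. With $v_0=-(v_1+\dots+v_m)$, formula \eqref{potential} reads
\[
\Phi=\Phi_u+\epsilon\sum_{i=0}^mv_i\big(\log|x_i|-\log|x_i-y_0|\big).
\]
Substitute $x_i=\epsilon t_i$ for $i\in S$ in the equations $\partial\Phi/\partial q=0$ and $\partial\Phi/\partial x_i=0$. For $t_i\neq0$ the result is analytic at $\epsilon=0$, where it becomes
\[
\frac{\partial\Phi_{u^S}}{\partial q}=0,\qquad \frac{v_i}{t_i}-\gamma_i(q)=0\quad(i\in S).
\]
The chosen configuration is a nondegenerate solution of the first equation. The other equations have the simple solutions $t_i=v_i/\gamma_i\ne0$. The Jacobian is again block triangular and invertible.

There are $\binom{m+1}l$ sets $S$ for which $u^S$ has $l$ rows. We obtain $\sum_{l=2}^{m-1}\binom{m+1}l\mu(l,n)$ critical points.

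\smallskip
\emph{Third family.} Suppose $n<m$. Use the chart $\eta_{n+1}=1$ and substitute $\eta_j=\epsilon t_j$ for $j\leq n$. Then $\Phi/\epsilon$ is analytic at $\epsilon=0$, where it equals
\[
\xi^Tu\,t+\psi(\xi),\qquad \psi(\xi)=\sum_{i=1}^mv_i\log|1+\xi_i|.
\]
This is the Lagrangian for $\psi$ restricted to $K=\ker u^T$, a space of dimension $m-n$.

For general $u$, the $m$ hyperplanes $\xi_i=-1$ are in general position in $K$. They therefore have $\binom{m-1}{m-n}=\kappa(m,n)$ bounded regions. As in \cite{Var}, the function $\psi$ tends to $-\infty$ at the boundary of each bounded region, so it has a maximum inside. The Hessian of $\psi$ on $\rr^m$ is negative definite and $u$ has rank $n$. Hence the Hessian of the Lagrangian is invertible. Also $\xi\neq0$ at the maximum, since $v$ is not in the column span of $u$. So the continued solutions lie in $\cZ_{m,n+1}$, and we obtain $\kappa(m,n)$ critical points.

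\smallskip
\emph{The points are distinct.} Let $\epsilon\to0$. In the first family, $Z'$ tends to a configuration with distinct $x_i$, and different members have different limits $(Z',\theta)$. In the second family, $Z'$ tends to a configuration in which exactly the $x_i$ with $i\in S$ coincide. This limit determines $S$ and the critical point of $\Phi_{u^S}$. In the third family, $Z'$ tends to $0$, and the limit of the last column determines the region.

By Theorem \ref{rec}, we have found $\mu(m,n+1)$ nondegenerate real critical points.
\end{proof}

\subsection{All critical points can be real}

\begin{thm}[Main Result]\label{real}
For all $m,n\geq2$, there is a nonempty open cone of positive $m\times n$ matrices whose general member has $\mu(m,n)$ critical points, all of them real. In particular, this happens for some matrices of positive integers.
\end{thm}

\begin{proof}
Fix $m$. We prove by induction on $n\geq1$ that there is a positive $m\times n$ matrix $u$ such that $u^\pi$ is full for every partition $\pi$ with at least three blocks. For $n=1$ there is nothing to prove, because $\mu(l,1)=0$.

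Suppose $u$ has this property. The property is open, so we may perturb $u$ and choose a positive column $v$ such that all the matrices $[u^\pi|\,v^\pi]$ are general. Each $(u^\pi)^S$ in the hypothesis of Proposition \ref{soft} equals $u^{\pi'}$ for a coarser partition $\pi'$ with at least three blocks, so it is full. Therefore $[u\,|\,\epsilon v]^\pi=[u^\pi|\,\epsilon v^\pi]$ is full for small $\epsilon$. There are finitely many $\pi$, so one $\epsilon$ works for all of them. This completes the induction.

Taking the partition into singletons shows that the open cone of full matrices is nonempty. Now apply Lemma \ref{margins}. An open cone contains integer points outside any proper algebraic subset.
\end{proof}

\begin{cor}\label{corank}
For $3\leq m\leq n$, general data in the same cone have only real critical points on the matrices of rank $m-1$.
\end{cor}

\begin{proof}
By maximum likelihood duality \cite{DR,HRS}, for general $u$ the relation $p_{ij}q_{ij}=u_{i+}u_{ij}u_{+j}/u_{++}^3$ is a bijection between critical points $P$ of rank $r$ and critical points $Q$ of rank $m-r+1$. It preserves reality.
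\end{proof}

\section{Positive critical points and local maxima}

We now turn to the critical points that lie in the model.

\subsection{The profile likelihood}
Suppose $\xi\in\rr^m$ has entries of both signs and $v\in\rr^m_{\geq0}$. Define
\[
\varphi(\xi,v)=\sup_\theta\ \sum_iv_i\log(1+\xi_i\theta),
\]
where $\theta$ ranges over the bounded interval on which all $1+\xi_i\theta$ are positive. For a matrix $u$ with columns $u_1,\dots,u_n$, put
\[
F(\xi)=\sum_{j=1}^n\varphi(\xi,u_j),\qquad H=\Big\{\xi\in\rr^m:\ \sum u_{i+}\xi_i=0\Big\}.
\]
Let $u$ be positive. By strict concavity, the $j$th supremum is attained at a unique point $\eta_j(\xi)$, which is analytic in $\xi$. The function $F$ is invariant under scaling, so it defines an analytic function on the real projective space $\pp(H)$. For $[\xi]\in\pp(H)$, the matrix $P(\xi)=[\alpha_i\beta_j(1+\xi_i\eta_j(\xi))]$ lies in $\cM_{mn}$, and
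\begin{equation}\label{prof}
\log\ell_u(P(\xi))=\log\ell_u(\alpha\beta^T)+F(\xi).
\end{equation}

\begin{lemma}\label{profile}
Let $3\leq m\leq n$, and let $u$ be general and positive. Then $F$ is a Morse function on $\pp(H)$. The map $[\xi]\mapsto P(\xi)$ is a bijection from its critical points to the positive critical points of $\ell_u$. It is also a bijection from its local maxima to the local maxima of $\ell_u$ on $\cM_{mn}$.
\end{lemma}

\begin{proof}
Since $\xi^Tu\neq0$, we have $\eta(\xi)\ne0$. So $P(\xi)$ has rank two and determines $[\xi]$. The first group of equations in \eqref{eqs} defines $\eta(\xi)$, and
\[
\frac{\partial F}{\partial\xi_i}=\sum_j\frac{u_{ij}\eta_j}{1+\xi_i\eta_j}.
\]
Combining these two facts gives, for every $\xi$ with entries of both signs,
\begin{equation}\label{identity}
\sum_i\xi_i^2\,\frac{\partial F}{\partial\xi_i}=\sum_iu_{i+}\xi_i .
\end{equation}
The vector $\xi^2=(\xi_i^2)_i$ is not in $H$. By \eqref{identity}, all partial derivatives of $F$ therefore vanish at a critical point of $F|_H$. The first bijection now follows from Lemma \ref{margins}.

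At a critical point, the Hessian of $F$ on $\pp^{m-1}$ is a Schur complement in the Hessian of $\Phi_u$. It is nondegenerate by Lemma \ref{general}. Differentiating \eqref{identity} shows that the splitting $\rr^m=H\oplus\rr\xi^2$ is orthogonal for the Hessian of $F$. So the Hessian on $\pp(H)$ is nondegenerate too.

A local maximum $P$ of $\ell_u$ is positive, because positive matrices are dense in $\cM_{mn}$ and $\ell_u$ vanishes on the others. If $P$ had rank one, we could add any small rank one matrix and renormalize without leaving the model. This would force $P=u/u_{++}$, which is impossible. So $P=P(\xi)$ is a positive critical point, and $[\xi]$ is a local maximum of $F$ by \eqref{prof}.

Conversely, let $[\xi^*]$ be a local maximum of $F$, and let $P\in\cM_{mn}$ be close to $P^*=P(\xi^*)$. Consider the matrices $[e^{a_i+b_j}p_{ij}]$ with $a_1=b_1=0$, normalized to have sum one. Their log-likelihood has negative definite Hessian in $(a,b)$. It is stationary exactly when the margins are $\alpha,\beta$, and for $P=P^*$ this happens at $(a,b)=0$. By the implicit function theorem, $P$ has a rescaling $P'$ close to $P^*$, with margins $\alpha,\beta$ and $\ell_u(P')\geq\ell_u(P)$. This $P'$ has the form \eqref{form} with $[\xi]$ close to $[\xi^*]$. Hence $\ell_u(P')\leq\ell_u(P(\xi))\leq\ell_u(P^*)$.
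\end{proof}

\subsection{Tables with three rows}
For $v\in\rr^3_{>0}$ and $x\in\rr^3$, consider the following quadratic polynomial in $y$:
\begin{equation}\label{quad}
v_1(y-x_2)(y-x_3)+v_2(y-x_1)(y-x_3)+v_3(y-x_1)(y-x_2).
\end{equation}
Its discriminant $Q_v(x)$ is a quadratic form on the plane $V=\rr^3/\rr(1,1,1)$. If the $x_i$ are distinct, then \eqref{quad} has one root in each of the two gaps between them. At the standard vectors $e_1,e_2,e_3$ we have
\[
Q_v(e_i)=(v_1+v_2+v_3-v_i)^2.
\]
So $Q_v$ is positive definite, and $\|x\|_v=\sqrt{Q_v(x)}$ is a Euclidean norm on $V$.

Every Euclidean norm on $V$ arises in this way. Indeed, a Euclidean norm is determined by its values at $e_1,e_2,e_3$. Since $e_1+e_2+e_3=0$ in $V$, these values satisfy the strict triangle inequalities. So they equal $v_2+v_3$, $v_1+v_3$ and $v_1+v_2$ for a positive $v$.

For a positive $3\times n$ matrix $u$, put $u_0=u_1+\dots+u_n$ and
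\[
f_u(x)=\|x\|_{u_1}+\dots+\|x\|_{u_n}-\|x\|_{u_0}.
\]
This function always vanishes at $e_1$, $e_2$ and $e_3$.

\begin{prop}\label{norms}
Let $n\geq3$, and let $u$ be general and positive. Then $f_u$ has a finite number $N$ of zeros in $\pp(V)$. The function $\ell_u$ has $2(N-3)$ positive critical points and $N-3$ local maxima.
\end{prop}

\begin{proof}
By Lemma \ref{general}, we need only consider real configurations with $x_0=\infty$ and with $x_1,x_2,x_3$ finite and distinct, up to affine maps. For $0\leq j\leq n$, let $r_j\in\rr^3$ have entries $u_{ij}/(x_i-y_j)$, where $u_{i0}=u_{i+}$. The equations \eqref{eqs} say that each $r_j$ has sum zero and that $r_0=r_1+\dots+r_n$.

The first condition means that $y_j$ is a root of \eqref{quad} for $v=u_j$. Thus
\[
2u_{+j}\,y_j=b_x(u_j)+\sigma_j\|x\|_{u_j},\qquad\sigma_j=\pm1,
\]
where $b_x$ is a linear form depending only on $x$.

The second condition can be tested against the basis $(1,1,1)$, $(x_i)_i$, $(x_i^2)_i$. The inner products of $r_j$ with these vectors are
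\[
0,\qquad u_{+j},\qquad \sum_iu_{ij}x_i+u_{+j}y_j .
\]
So the second condition reduces to $u_{++}y_0=\sum_{j\geq1}u_{+j}y_j$, that is, to
\[
\sigma_0\|x\|_{u_0}=\sum_{j\geq1}\sigma_j\|x\|_{u_j}.
\]
In any solution the $y_j$ are not all equal. Otherwise $(1/(x_i-y_0))_i$ would lie in the left kernel of $u$, which has rank three.

We have $1+z_{ij}=(x_i-y_j)/(x_i-y_0)$. So the critical point is positive exactly when all $y_j$ lie in the same gap, that is, when all $\sigma_j$ agree. After a reflection of the line we may take all $\sigma_j=1$. Then $x$ is determined up to translation and positive scaling. Thus positive critical points correspond to the rays of $V$ on which $f_u$ vanishes, other than the six rays through $\pm e_i$.

There are finitely many critical points, so $N$ is finite. By Lemma \ref{profile}, the positive ones are the critical points of a Morse function on a circle. Exactly half of them are local maxima.
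\end{proof}

The next lemma can be deduced from the theorem of Duan \cite{Duan} and Oliveira \cite{Oli} on point charge potentials along a line. Because only one term is negative, the nodal domain method of \cite{BKLNZ} gives a short direct proof, which we include.

\begin{lemma}\label{zeros}
Let $Q_0,\dots,Q_n$ be positive definite quadratic forms on $\rr^2$. If $f=\sum_{j=1}^n\sqrt{Q_j}-\sqrt{Q_0}$ is not identically zero, then it has at most $2n$ zeros in $\pp^1(\rr)$.
\end{lemma}

\begin{proof}
The zeros are finite in number, by analyticity. Replace $Q_0$ by $(1\pm\epsilon)Q_0$. For one choice of sign, at least half of the zeros without a sign change split into two sign changes, while the existing sign changes persist. So it suffices to show that if $f$ has $2k\geq2$ sign changes on $\pp^1(\rr)$, then $k\leq n$.

Put $h(\theta)=f(\cos\theta,\sin\theta)$. Let $a<b$ be consecutive zeros of $h$, so that $b-a<\pi$. With $\omega(\theta)=\sin(\pi(\theta-a)/(b-a))$, integration by parts gives
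\[
\int_a^b(h''+h)\,\omega\,d\theta=\Big(1-\frac{\pi^2}{(b-a)^2}\Big)\int_a^bh\,\omega\,d\theta .
\]
Hence $h''+h$ has the sign opposite to $h$ somewhere in $(a,b)$. The operator $d^2/d\theta^2+1$ sends $\sqrt{Q_j}$ to $\det(Q_j)\,Q_j^{-3/2}$. Passing to a suitable affine coordinate $t$, we find that a function
\[
g(t)=\sum_{j=0}^n\frac{c_j}{((t-a_j)^2+b_j^2)^{3/2}},\qquad b_j>0,\quad c_0<0<c_1,\dots,c_n,
\]
alternates in sign at points $t_1<\dots<t_{2k}$. After combining terms with equal $(a_j,b_j)$, there are at most $n$ positive terms and at most one negative term.

In $\rr^5=\rr\times\rr^4$, spread the mass $c_j$ uniformly over the sphere $\{a_j\}\times\{|y|=b_j\}$. Let $U$ be the potential of these masses for the Newtonian kernel $|\cdot|^{-3}$. Then $U(t,0)=g(t)$. The function $U$ is harmonic off the spheres and tends to $0$ at infinity. At each sphere it tends to $\pm\infty$, according to the sign of the mass. By rotational symmetry, we may view $U$ as a continuous map from the closed half plane of pairs $(t,|y|)$ to $[-\infty,\infty]$.

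By the maximum principle, each component of $\{U>0\}$ contains a positive mass, and each component of $\{U<0\}$ contains a negative mass. So the first set has at most $n$ components, and the second is connected.

Suppose $k>n$. Then two points $t_p<t_q$ are joined by a path in $\{U>0\}$. Among the $t_i$ there is a point with $g<0$ inside $[t_p,t_q]$, and another one outside it. These two are joined by a path in $\{U<0\}$. The two paths lie in a half plane and have interlaced endpoints on its boundary, so they meet. This is a contradiction.
\end{proof}

\begin{thm}[Main Result]\label{three}
Let $n\geq3$. A general positive $3\times n$ matrix has at most $4n-6$ positive critical points and at most $2n-3$ local maxima on $\cM_{3n}$. Both bounds are attained by general matrices of positive integers. Moreover, for every nonnegative $u$, the function $\ell_u$ has at most $2n-3$ strict local maxima on $\cM_{3n}$.
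\end{thm}

\begin{proof}
The bounds for general data follow from Proposition \ref{norms} and Lemma \ref{zeros}.

To attain them, take a Euclidean norm on $\rr^2$ and let $\|\cdot\|_j$ be its rotation by $\pi j/n$, for $1\le j\le n$. On the unit circle, $\sum_j\|\cdot\|_j$ has period $\pi/n$. Choose the norm close to the absolute value of a nonzero linear form. Then the sum is not constant, because its limit is not differentiable. Pick $c$ strictly between the minimum and the maximum of the sum. With $|\cdot|$ the standard norm, the function $f=\sum_j\|\cdot\|_j-c\,|\cdot|$ has at least $2n$ sign changes on $\pp^1(\rr)$.

Identify $\rr^2$ linearly with $V$ so that three zeros of $f$ become $[e_1],[e_2],[e_3]$. Then $\|\cdot\|_j=\|\cdot\|_{u_j}$ for positive columns $u_j$. The norms $c\,|\cdot|$ and $\|\cdot\|_{u_0}$ agree at $e_1,e_2,e_3$, so they are equal. Thus $f=f_u$. The $2n$ sign changes persist when $u$ is moved to a nearby general rational matrix. Clear denominators and apply Proposition \ref{norms}.

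Finally, let $u$ be nonnegative, and suppose $\ell_u$ has $k$ strict local maxima. Choose disjoint compact neighborhoods of them in $\cM_{3n}$, each containing a positive matrix at which $\ell_u$ exceeds its maximum on the boundary of that neighborhood. Let $u'$ be general, close to $u$, and larger than $u$ in every entry. Then $\ell_{u'}\leq\ell_u$ everywhere on $\cM_{3n}$, while $\ell_{u'}$ is close to $\ell_u$ at the chosen positive matrices. So $\ell_{u'}$ has a local maximum in each neighborhood, and $k\leq2n-3$.
\end{proof}

\subsection{Tables with more rows}
For $m\geq4$, the number of local maxima is not bounded linearly in $n$.

\begin{prop}\label{many}
For $3\leq m\leq n$, there are general matrices of positive integers with at least $\lfloor (n-2)/(m-2)\rfloor^{m-2}$ local maxima on $\cM_{mn}$.
\end{prop}

\begin{proof}
Let $k=\lfloor(n-2)/(m-2)\rfloor$. For positive numbers $M,b_j,c_j$ to be chosen, let $u$ have the columns
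\[
M(e_1+e_2),\qquad c_0(e_3+\dots+e_m),\qquad b_je_2+c_je_i\quad(3\leq i\leq m,\ 1\leq j\leq k).
\]
Let any remaining columns be zero. On $\pp(H)$, set $\xi_1=1$ and use $\xi_3,\dots,\xi_m\in(0,1)$ as coordinates. Then $\xi_2=-1+O(1/M)$. The first column contributes
\[
M\log\frac{(1-\xi_2)^2}{-4\xi_2}=O(1/M)
\]
to $F$.

The function $\varphi$ is continuous in $(\xi,v)$, even where $v$ has zero entries. Indeed, replacing $\theta$ by $(1-\delta)\theta$ keeps all $1+\xi_i\theta\geq\delta$ and lowers the sum by at most $|\log(1-\delta)|\sum v_i$. Therefore, as $M\to\infty$, the function $F$ converges locally uniformly to $G(\xi_3)+\dots+G(\xi_m)$, where
\[
G(z)=c_0\log(1+z)+\sum_{j=1}^k\max_{-1\leq\theta<1}\big(b_j\log(1-\theta)+c_j\log(1+z\theta)\big).
\]
The $j$th maximum is attained at $\theta=\max\{-1,(c_jz-b_j)/(z(b_j+c_j))\}$. With $T=(1-z)/z$, differentiation gives
\[
(1-z^2)\,G'(z)=(c_0+\dots+c_k)\frac T{1+T}-\sum_{j=1}^k\min\{b_jT,\,2c_j\}.
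\]

Let $I(T)$ be the concave piecewise linear function that interpolates $T/(1+T)$ at $T=0,1,\dots,k$ and is constant for $T\geq k$. For small $\delta>0$, choose $b_j,c_j>0$ so that the last sum equals $(1+\delta)I(T)$. Then $c_1+\dots+c_k<1$, and we choose $c_0$ so that $c_0+\dots+c_k=1$. For $1\le j\le k$, we now have $G'<0$ at $T=j$ and $G'>0$ at $T=j+\frac12$.

So on each of the $k$ disjoint intervals $[1/(j+\frac32),\,1/(j+1)]$, the maximum of $G$ exceeds its values at the endpoints. On each of the $k^{m-2}$ products of these intervals, the maximum of the limit function therefore exceeds its maximum on the boundary. This remains true for $F$ when $M$ is large, and also after moving $u$ to a nearby general positive rational matrix. Lemma \ref{profile} completes the proof.
\end{proof}

\section{Conclusion and further questions}

For mixtures of two independence models, the ML degree is the exact maximum of the number of real critical points for general positive data, in every format. As a bound on local maxima it can be exponentially too large: for three rows the correct value is $2n-3$.

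We have not determined the largest number of local maxima for $4\leq m\leq n$. Is it $O(n^{m-2})$ for fixed $m$, matching Proposition \ref{many}? The proof of Lemma \ref{zeros} counts zeros on a line, and it does not apply to a function of $m-2\geq2$ variables.

The reality question also remains open for mixtures with more components. Theorem \ref{real} and Corollary \ref{corank} cover every nontrivial rank when $\min\{m,n\}\leq4$. The first case they leave out is that of $5\times5$ matrices of rank three, where the ML degree is $61326$ \cite{HRS}. Can all of these critical points be real?

\end{document}
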